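# A short proof of the Dalang–Vinckenbosch theorem on expelling and confining a Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player may reverse the drift of a Brownian particle at a fixed cost, and wants to minimize or maximize its exit time from an interval. Dalang and Vinckenbosch solved both problems. We give a short proof of their full result that treats the two problems together. Both value functions are obtained from one concave quadratic by projecting its argument onto the switching interval. The inequalities needed for optimality then follow from the shape of that quadratic.

## 1. Introduction

Fix $\mu>0$ and $c>0$, and let $B$ be a standard Brownian motion. A *strategy* is a right-continuous $\{-1,1\}$-valued process $A$, adapted to the filtration of $B$, with finitely many jumps on bounded intervals. Given $x\in[0,1]$ and $A_{0-}=a\in\{-1,1\}$, put
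$$X_t=x+\mu\int_0^tA_v\,dv+B_t,\qquad \tau=\inf\{t\ge0:X_t\notin(0,1)\}.$$
Let $S=\{t\in[0,\tau]:A_t\ne A_{t-}\}$ be the set of switching times, and let $N=\#S$. For $\varepsilon=\pm1$ define
$$J_\varepsilon(x,a;A)=\mathbb E[\tau+\varepsilon cN],\qquad V_+=\inf_AJ_+,\qquad V_-=\sup_AJ_-.$$
The case $\varepsilon=1$ is *expulsion* and the case $\varepsilon=-1$ is *confinement*. In both, the player minimizes $\varepsilon J_\varepsilon$. We identify strategies that almost surely agree on $[0,\tau]$.

### Previous work

Dalang and Vinckenbosch [2] found both value functions, the optimal strategies, and a critical cost above which one never switches. They also proved generic uniqueness of the optimal strategy. Further details are in [7, Ch. 2]. I know of no other proof. The explicit solutions of switching problems in [1], [5] and [8] concern discounted problems on unbounded state spaces.

For each of the two problems, the proof in [2] solves four nonlinear fit equations in four unknowns. It locates the roots by studying auxiliary transcendental functions and comparing with the critical case, which is computed separately. The obstacle inequality is checked in four regions per problem, with further subcases for confinement. Integrability is proved by a renewal computation, and optimality by a local time-space formula.

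### What is new

The theorem below is due to Dalang and Vinckenbosch. It comprises their Theorems 3 and 7 together with Propositions 1, 2, 5, 6 and 17, in the numbering of the arXiv version. The only addition to the statement is the exact description of all optimal strategies at the critical cost.

The contribution is the proof.

- One formula, (2), gives the candidate in both problems and at every cost. Smooth fit is built into it, so there is no system of equations to solve.
- One identity, (7), replaces the eight regional checks of the obstacle inequality.
- The inequalities are proved before the thresholds are chosen. The outer threshold is then the zero of a visibly monotone integral, and the critical cost appears as its endpoint case.
- One cost identity, (10), gives optimality, uniqueness and the integrability of $N$.

Several ingredients are familiar. The reflection symmetry is used in [2], and the last paragraph of Section 4 follows the uniqueness argument there. Verification by Itô's formula is classical, as is the study of the difference of the two regimes' values (see, e.g., [4]). Freezing a derivative in natural scale corresponds to drawing tangent lines in the concave-envelope approach to stopping and switching [3, 1]. No result from these papers is used.

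Besides basic properties of Brownian motion, we need only the following standard form of Itô's formula; see [6] for an elementary proof. *If $Y$ is a continuous real semimartingale and $f\in C^1$ has a locally absolutely continuous derivative, then*
$$df(Y)=f'(Y)\,dY+\tfrac12f''(Y)\,d\langle Y\rangle$$
*for any Borel version of $f''$.*

## 2. The theorem

Measure the position in the direction of the current drift:
$$Z_t=\mu A_t(2X_t-1),\qquad Z_{0-}=z_0:=\mu a(2x-1).$$
A switch sends $Z$ to $-Z$, and $\tau$ is the first time that $|Z|=\mu$. Between switches,
$$dZ_t=2\mu^2\,dt+2\mu A_t\,dB_t,$$
so the generator is $2\mu^2(\partial_z^2+\partial_z)$ for either value of $A_t$.

For parameters $0<r\le s\le\mu$, put
$$\lambda=\frac1{\cosh r},\qquad \varphi(z)=2e^z-\lambda e^{2z},\qquad 
D=\begin{cases}[-s,-r],&\varepsilon=1,\\ [r,s],&\varepsilon=-1.\end{cases}\tag{1}$$
Let $\pi(z)$ be the point of $D$ nearest to $z$, and define
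$$\boxed{\,u(z)=\int_{-\mu}^z\Big(e^{-y}\varphi(\pi(y))-1\Big)\,dy.\,}\tag{2}$$
Section 5 shows how smooth fit leads to this formula.

The *threshold strategy* keeps the current drift until $Z$ hits $D$, switches, and repeats. It is a strategy in the sense above. Indeed, $X$ must move by at least $r/\mu$ between two switches. Since $B$ is continuous and the drift is bounded, the switches cannot accumulate.

Since $1<\sinh\mu/\mu<\cosh\mu$, we can define $r^*\in(0,\mu)$ and $c^*>0$ by
$$\cosh r^*=\frac{\sinh\mu}{\mu},\qquad c^*=\frac{r^*-\tanh r^*}{\mu^2}.$$
The function $r-\tanh r$ increases strictly from $0$. Hence there is a unique $r\in(0,r^*]$ with
$$r-\tanh r=\mu^2\min(c,c^*).\tag{3}$$

**Theorem.** *Let $\varepsilon=\pm1$ and let $r$ be given by (3).*

**(a)** *There is exactly one $s=s_\varepsilon\in[r,\mu]$ for which $u(\mu)=0$. If $c<c^*$, then $r<s_+<s_-<\mu$. If $c\ge c^*$, then $s_+=s_-=r=r^*$.*

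*With this choice of $s$, the following hold for every initial state $(x,a)$.*

**(b)** *The value function is*
$$V_\varepsilon(x,a)=\frac{u\big(\mu a(2x-1)\big)}{2\mu^2}.$$

**(c)** *Every optimal strategy has $\mathbb E\tau<\infty$ and $\mathbb EN<\infty$. Moreover:*

- *If $c<c^*$, the threshold strategy is the unique optimal strategy.*
- *If $c=c^*$, a strategy is optimal if and only if, almost surely, $Z_{t-}=-\varepsilon r^*$ for all $t\in S$. In particular, the threshold strategy and the constant strategy $A\equiv a$ are both optimal.*
- *If $c>c^*$, the constant strategy is the unique optimal strategy.*

**(d)** *If $c\le c^*$, then $(u,r,s)$ is the unique solution of the following free boundary problem. Find $0<r\le s<\mu$ and $v\in C^1[-\mu,\mu]$, of class $C^2$ off the set $D$ in (1), such that*
$$\begin{gathered}v(\pm\mu)=0,\qquad v''+v'+1=0\ \text{ off }D,\\
v(z)-v(-z)=2\varepsilon\mu^2c\quad\text{and}\quad v'(z)+v'(-z)=0\ \text{ on }D.\end{gathered}\tag{4}$$

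Problem (4) is the free boundary problem of [2], written in the variable $z$. Its last condition follows from the preceding one when $r<s$. When $r=s$, it is the form in which smooth fit is imposed in [2, (3.4)–(3.5)]. Section 6 translates the solution into the notation of [2].

## 3. The shape of $u$, and proof of (a)

The function $\varphi$ is a strictly concave quadratic in $e^z$, and $\varphi(z)-\lambda=2e^z(1-\lambda\cosh z)$ vanishes at $z=\pm r$. Therefore
$$\begin{gathered}\varphi(\pm r)=\lambda,\qquad \varphi>\lambda\ \text{ on }(-r,r),\\ \varphi'>0\ \text{ on }(-\infty,-r],\qquad \varphi'<0\ \text{ on }[r,\infty).\end{gathered}\tag{5}$$

By (2), $u'$ is locally Lipschitz, and it is smooth except at the endpoints of $D$. Set
$$\rho=\varepsilon(u''+u'+1),\qquad w(z)=u(z)-u(-z),$$
with $\rho=0$ at those endpoints.

**Lemma 1.** *For any $0<r\le s\le\mu$:*

1. *$\rho$ is positive in the interior of $D$ and zero elsewhere.*
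2. *The odd function $w$ is strictly decreasing on $[0,r]$, equal to $-2(r-\tanh r)$ on $[r,s]$, and strictly increasing on $[s,\mu]$.*

*Proof.* By definition,
$$e^z\big(u'(z)+1\big)=\varphi(\pi(z)).\tag{6}$$
Differentiating shows that $e^z(u''+u'+1)$ is zero off $D$ and equals $\varphi'$ in the interior of $D$. By (5), $\varphi'$ has sign $\varepsilon$ there. This proves part 1.

Now let $z$ lie on the same side of $0$ as $D$. Then $\pi(-z)=-\varepsilon r$, so
$$u'(-z)=\lambda e^z-1=1-e^{-z}\varphi(z).$$
Adding $u'(z)$ gives
$$w'(z)=e^{-z}\big(\varphi(\pi(z))-\varphi(z)\big).\tag{7}$$
By (5), this is negative for $|z|<r$, zero for $r\le|z|\le s$, and positive for $|z|>s$. Since $w'$ is even, these signs hold on both sides of $0$. Finally, (7) reads $w'(z)=2(\lambda\cosh z-1)$ for $|z|\le r$, so $w(r)=2(\tanh r-r)$. ∎

**Proof of (a).** Fix $r$ by (3), and write $I_\varepsilon(s)$ for $u(\mu)=w(\mu)$ as a function of $s\in[r,\mu]$. Increasing $s$ moves $\pi(y)$ away from $0$ when $y$ lies beyond the outer end of $D$, and leaves $\pi(y)$ unchanged otherwise. By (2) and (5), $I_\varepsilon$ is therefore continuous and strictly decreasing.

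At $s=\mu$, Lemma 1 gives $I_\varepsilon(\mu)=-2(r-\tanh r)<0$. At $s=r$ we have $\varphi\circ\pi\equiv\lambda$, so
$$I_\varepsilon(r)=2(\lambda\sinh\mu-\mu)=2\mu\Big(\frac{\cosh r^*}{\cosh r}-1\Big)\ge0.$$
Thus $I_\varepsilon$ has a unique zero $s_\varepsilon\in[r,\mu)$. It equals $r$ exactly when $r=r^*$, that is, when $c\ge c^*$.

It remains to compare $s_+$ and $s_-$, which is not needed for optimality. Taking $z=-\varepsilon(s+\theta)$ in (7), with $\theta\ge0$, gives
$$\tfrac12w'(s+\theta)=\cosh\theta-1+\varepsilon(1-\lambda e^{-\varepsilon s})\sinh\theta.$$
Integrating from $0$ to $h=\mu-s$, we get
$$\tfrac12I_\varepsilon(s)=\sinh h-h+\varepsilon(1-\lambda e^{-\varepsilon s})(\cosh h-1)-(r-\tanh r).\tag{8}$$
Hence
$$I_-(s)-I_+(s)=4(\lambda\cosh s-1)(\cosh h-1)>0\qquad(r<s<\mu).$$
If $c<c^*$, this gives $I_-(s_+)>0$, so $s_->s_+$. ∎

## 4. Optimality: proof of (b) and (c)

From now on $s=s_\varepsilon$, so $u(\pm\mu)=0$ and $w(0)=w(\mu)=0$. By Lemma 1 and (3),
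$$-2\mu^2\min(c,c^*)\le w\le0\quad\text{on }[0,\mu],$$
and the lower bound is attained exactly on $[r,s]$. Since $w$ is odd, on $[-\mu,\mu]$ we have
$$\eta:=c-\frac{\varepsilon w}{2\mu^2}\ \ge\ \max(c-c^*,0),\qquad\text{with equality exactly on }D.\tag{9}$$

The next lemma identifies $\rho$ as the loss per unit time from waiting and $\eta$ as the loss from switching.

**Lemma 2.** *For any strategy, let*
$$R=\int_0^\tau\rho(Z_t)\,dt+\sum_{t\in S}\eta(Z_{t-})\ \ge0.$$
*Then $\mathbb E\tau<\infty$ and*
$$\varepsilon\Big(J_\varepsilon(x,a;A)-\frac{u(z_0)}{2\mu^2}\Big)=\mathbb ER\in[0,\infty].\tag{10}$$
*In particular, $\mathbb EN<\infty$ whenever $\mathbb ER<\infty$.*

*Proof.* If $B_{n+1}-B_n>1+\mu$, then $\tau\le n+1$. These events are independent and have the same positive probability, so $\mathbb E\tau<\infty$.

Put $U=u/(2\mu^2)$. Between switches, $Z$ coincides with one of the two continuous semimartingales $\pm\mu(2X-1)$, and Itô's formula gives
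$$dU(Z_t)=\big(\varepsilon\rho(Z_t)-1\big)\,dt+2\mu A_tU'(Z_t)\,dB_t.$$
At a switch, $U(Z)$ changes by $-w(Z_{t-})/(2\mu^2)=\varepsilon(\eta(Z_{t-})-c)$. Add these contributions from time $0-$ to time $\tau$ and use $U(Z_\tau)=0$:
$$\varepsilon\big(\tau-U(z_0)\big)+cN=R+2\varepsilon\mu\int_0^\tau A_tU'(Z_t)\,dB_t.$$
The stochastic integral is square integrable with mean zero, because its integrand is bounded and $\mathbb E\tau<\infty$. Since $N$ and $R$ are nonnegative, we may take expectations. This gives (10). ∎

**Proof of (b) and (c).** If $c\le c^*$, the threshold strategy has $R=0$, because $Z_t\notin D$ at all times and $Z_{t-}\in D$ at every switch. If $c\ge c^*$, then $D$ is a single point and $\rho\equiv0$, so the constant strategy has $R=0$.

Lemma 2 now proves (b). It also shows that a strategy is optimal if and only if $R=0$ almost surely, and that $\tau$ and $N$ are then integrable. For $c\ge c^*$, the descriptions in (c) follow at once from (9).

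Finally, let $c<c^*$ and suppose $R=0$ almost surely. By (9), $Z_{t-}\in D$ for every $t\in S$. Let $T=\inf\{t\ge0:Z_t\in D\}$, a stopping time of the augmented filtration. On $\{T<\tau\}$, right-continuity shows that $Z_T\in D$ and that $A$ is constant for a positive time after $T$. During that time,
$$Z_{T+t}=Z_T+2\mu^2t+2\mu A_T(B_{T+t}-B_T).$$
By the strong Markov property of $B$, the right side almost surely takes values on both sides of $Z_T$ at arbitrarily small times. Since $r<s$, the process $Z$ then spends positive time in the interior of $D$ before $\tau$, which forces $R>0$. Hence $T\ge\tau$ almost surely. So on $[0,\tau]$ the strategy switches exactly when $Z_{t-}\in D$. By induction over the switching times, it is the threshold strategy. ∎

## 5. The free boundary problem: proof of (d)

For $c\le c^*$, the function $u$ solves (4) by Lemma 1, (3), (7) and part (a).

Conversely, let $(v,r,s)$ be any solution of (4), and put $m(z)=e^z(v'(z)+1)$. The differential equation says that $m'=0$ off $D$. Since $m$ is continuous, $m=m\circ\pi$.

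Let $\ell=m(-\varepsilon r)$. For $z\in D$ we have $m(-z)=\ell$, so the condition $v'(z)+v'(-z)=0$ becomes
$$m(z)=2e^z-\ell e^{2z}\qquad(z\in D).$$
Taking $z=-\varepsilon r$ gives $\ell=1/\cosh r$. Thus $m=\varphi\circ\pi$, and since $v(-\mu)=0$, the function $v$ is given by (2) with parameters $r,s$.

By Lemma 1, the condition on $v(z)-v(-z)$ now reads $r-\tanh r=\mu^2c$, which is (3). Finally, $v(\mu)=0$ forces $s=s_\varepsilon$ by (a). ∎

This completes the proof of the theorem.

## 6. The formulas in the original coordinates

This section only translates the result into the notation of [2].

**Switching intervals.** With positive drift, the switching interval is $[a_c,b_c]$ for expulsion and $[a_c^{\max},b_c^{\max}]$ for confinement, where
$$a_c=\frac{\mu-s_+}{2\mu},\qquad b_c=\frac{\mu-r}{2\mu},\qquad a_c^{\max}=\frac{\mu+r}{2\mu},\qquad b_c^{\max}=\frac{\mu+s_-}{2\mu}.$$
Thus $a_c^{\max}=1-b_c$, and $b_c^{\max}>1-a_c$ when $c<c^*$. With negative drift the intervals are reflected about $1/2$, and $V_\varepsilon(x,-1)=V_\varepsilon(1-x,1)$.

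**Value functions.** Put
$$\alpha_c=-\frac{\lambda e^{-\mu}}{2\mu^2},\qquad \beta_c=-\frac{e^{\mu}\varphi(-s_+)}{2\mu^2},\qquad \gamma_c=-\frac{\lambda e^{\mu}}{2\mu^2},\qquad \delta_c=-\frac{e^{-\mu}\varphi(s_-)}{2\mu^2}.$$
Let $c\le c^*$. Integrate (6) inward from $\pm\mu$, and use $u(z)=u(-z)+2\varepsilon\mu^2c$ on $D$. This gives
$$V_+(x,1)=\begin{cases}-\frac x\mu+\beta_c(e^{-2\mu x}-1),&x<a_c,\\[2pt] \frac x\mu+\alpha_c(e^{2\mu x}-1)+c,&a_c\le x\le b_c,\\[2pt] \frac{1-x}\mu+\alpha_c(e^{2\mu(1-x)}-1),&x>b_c,\end{cases}$$
$$V_-(x,1)=\begin{cases}-\frac x\mu+\gamma_c(e^{-2\mu x}-1),&x<a_c^{\max},\\[2pt] -\frac{1-x}\mu+\gamma_c(e^{-2\mu(1-x)}-1)-c,&a_c^{\max}\le x\le b_c^{\max},\\[2pt] \frac{1-x}\mu+\delta_c(e^{2\mu(1-x)}-1),&x>b_c^{\max}.\end{cases}$$

**Threshold equations.** Still let $c\le c^*$. With $t=-r=\mu(2b_c-1)$, equation (3) becomes
$$e^{2t}(t+c\mu^2-1)+t+c\mu^2+1=0.$$
By (8) and the identity $(e^{\pm h}-1)^2=2e^{\pm h}(\cosh h-1)$, the equations $I_\pm(s_\pm)=0$ become
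$$\begin{aligned}\mu^2\alpha_c(e^h-1)^2+e^h-1-h&=c\mu^2,& h&=2\mu a_c,\\ \mu^2\gamma_c(e^{-h}-1)^2+e^{-h}-1+h&=-c\mu^2,& h&=2\mu(1-b_c^{\max}).\end{aligned}$$
These are the three transcendental equations of [2].

**The critical cost.** Put $q=\tanh r^*=\sqrt{1-\mu^2/\sinh^2\mu}$. Then $e^{-r^*}=(1-q)\sinh\mu/\mu$, so
$$c^*=-\frac1{\mu^2}\Big[\log\Big(\frac{\sinh\mu}{\mu}(1-q)\Big)+q\Big].$$
For $c\ge c^*$ we have $\varphi\circ\pi\equiv\mu/\sinh\mu$, and both value functions equal the mean exit time under constant drift:
$$V_\pm(x,a)=f^{a\mu}(x),\qquad f^\nu(x)=-\frac x\nu+\frac{1-e^{-2\nu x}}{\nu(1-e^{-2\nu})}.$$
Finally, (9) with $\varepsilon=1$ and $c=c^*$ says that the maximum of $f^\mu-f^{-\mu}$ on $[0,1]$ is $c^*$, attained only at $a_{c^*}=b_{c^*}=(\mu-r^*)/(2\mu)$.
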